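\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainprop}{Proposition}
\renewcommand{\themainprop}{\Roman{mainprop}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eqdef}{\stackrel{\scriptscriptstyle\rm def}{=}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}

\title[Mostly contracting random maps: a short proof]{A short proof of quasi-compactness for mostly contracting random maps}
\author{Claude}
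\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Lipschitz random map of a compact metric space is \emph{mostly contracting} when its stationary measures have negative maximal Lyapunov exponent. Barrientos and Malicet proved that, under a moment condition, the annealed Koopman operator of such a map is quasi-compact on H\"older functions of small exponent. They also described its eigenvalues of modulus one in dynamical terms. We give a short proof of the full theorem. It uses no subadditive ergodic theorem, no abstract criterion for quasi-compactness and no spectral decomposition. Its first step, a telescoping sum at a single point, also leads quickly to their theorem on exponential local contraction.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From negative exponents to a spectral gap}
Le Page~\cite{LP82} obtained limit theorems for random matrix products from a spectral gap of the projective Markov operator on H\"older functions. Barrientos and Malicet~\cite{BM24} showed that the mechanism is much more general. For Lipschitz maps of any compact metric space, quasi-compactness follows from the negativity of the Lyapunov exponents and a moment condition. Their limit theorems and H\"older continuity results for linear cocycles and circle diffeomorphisms rest on this theorem. The purpose of this paper is to give it an elementary proof.

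\subsection{Mostly contracting random maps}
Let $(X,d)$ be a compact metric space, let $(T,\mathscr A,\nu)$ be a probability space, and let $\sigma$ be the shift on $(\Omega,\mathscr F,\PP)=(T^{\mathbb N},\mathscr A^{\mathbb N},\nu^{\mathbb N})$. Integration against $\PP$ is written $\E$. A \emph{Lipschitz random map} $f$ is a family of Lipschitz maps $f_t:X\to X$, $t\in T$, with $(t,x)\mapsto f_t(x)$ measurable. For $\omega=(\omega_j)_{j\ge0}$ we put
\[
f_\omega=f_{\omega_0},\qquad f^0_\omega=\mathrm{id},\qquad f^n_\omega=f_{\omega_{n-1}}\circ\dots\circ f_{\omega_0}.
\]
The \emph{annealed Koopman operator} is $P\varphi(x)\eqdef\E\,\varphi(f_\omega(x))$. It preserves $C(X)$, does not increase the uniform norm, and satisfies $P^n\varphi(x)=\E\,\varphi(f^n_\omega(x))$. We also apply it to Borel functions $X\to[-\infty,\infty)$ that are bounded above. A probability measure $\mu$ is \emph{stationary} if $\int P\varphi\,d\mu=\int\varphi\,d\mu$ for all $\varphi\in C(X)$.

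For a Lipschitz map $g:X\to X$ and an open ball $B(x,\rho)$, set
\[
L_\rho g(x)\eqdef\Lip(g|_{B(x,\rho)}),\qquad Lg(x)\eqdef\inf_{\rho>0}L_\rho g(x).
\]
A map defined on a single point has Lipschitz constant $0$, and $\log0=-\infty$.

\begin{defi}[\cite{BM24}]
A Lipschitz random map $f$ with $\E\log^+\Lip(f_\omega)<\infty$ is \emph{mostly contracting} if the maximal Lyapunov exponents
\[
\lambda(\mu)\eqdef\inf_{n\ge1}\frac1n\int\E\log Lf^n_\omega(x)\,d\mu(x)
\]
of its stationary measures $\mu$ have a negative supremum.
\end{defi}

We only use that $\lambda(\mu)<0$ for each stationary $\mu$. The following terms also follow~\cite{BM24}. A closed set $Y$ is \emph{$f^k$-invariant} if $f^k_\omega(Y)\subset Y$ almost surely.

\begin{defi}
The random map $f$ is
\begin{enumerate}[label=\textup{(\roman*)}]
\item \emph{uniquely ergodic} if it has exactly one stationary measure;
\item \emph{aperiodic} if it has no \emph{cycle}, that is, no family $(F_j)_{j\in\mathbb Z/p\mathbb Z}$, $p\ge2$, of pairwise disjoint non-empty closed sets with $f_\omega(F_j)\subset F_{j+1}$ almost surely;
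\item \emph{mingled} if, for each $k\ge1$, any two non-empty closed $f^k$-invariant sets intersect.
\end{enumerate}
\end{defi}

\subsection{Quasi-compactness of the annealed Koopman operator}
For $0<\alpha\le1$, let $C^\alpha(X)$ be the Banach space of functions $\varphi:X\to\mathbb C$ with finite norm
\[
\|\varphi\|_\alpha=\|\varphi\|_\infty+|\varphi|_\alpha,\qquad
|\varphi|_\alpha\eqdef\sup_{x\ne y}\frac{|\varphi(x)-\varphi(y)|}{d(x,y)^\alpha}.
\]
The operator $P$ is \emph{quasi-compact} on $C^\alpha(X)$ if it acts boundedly there and $\|P^n-R\|_{\rm op}<1$ for some $n\ge1$ and some compact operator $R$. It has a \emph{spectral gap} if, in addition, every eigenfunction with an eigenvalue of modulus one is constant. We can now state the result.

\begin{mainthm}[{Barrientos--Malicet~\cite[Thm.~B]{BM24}}]\label{thm:main}
Let $f$ be a mostly contracting random map of a compact metric space $X$, and assume that
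\begin{equation}\label{eq:moment}
\E\Lip(f_\omega)^\beta<\infty\quad\text{for some }\beta>0.
\end{equation}
Then there is $\alpha_0>0$ such that, for every $0<\alpha\le\alpha_0$, the operator $P$ is quasi-compact on $C^\alpha(X)$ and the following equivalences hold:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $f$ is uniquely ergodic $\iff$ the eigenvalue $1$ is simple;
\item $f$ is aperiodic $\iff$ $P$ has no eigenvalue of modulus one other than $1$;
\item $f$ is mingled $\iff$ $P$ has a spectral gap.
\end{enumerate}
\end{mainthm}

The proof in~\cite{BM24} begins with a uniform Kingman theorem for Markov operators~\cite[Thm.~C]{BM24}. This gives one time $n$ at which $\E\log Lf^n_\omega(x)<0$ for all $x$. Local contraction on average and a Lasota--Yorke inequality follow, and quasi-compactness is then taken from~\cite[Thm.~II.5]{HH01}. Items (a)--(c) come from a classification of the minimal sets and ergodic stationary measures. That part quotes two further results on quasi-compact Markov operators: their Ces\`aro means converge, and their eigenvalues of modulus one are roots of unity.

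The uniform Kingman theorem is also the starting point of the contraction estimates in~\cite{BNM26} and~\cite{BM26}. The latter paper, the closest to ours, extends quasi-compactness to locally compact spaces with a Lyapunov function. It has a shorter proof of the uniform step~\cite[Prop.~3.2]{BM26}. That proof finds a common time over the compact set of stationary measures, applies the block inequality~\cite[Lem.~2.2.5]{BM24}, and averages from a moving sequence of points.

Our proof needs no common time. It has three steps.
\begin{enumerate}[label=(\arabic*)]
\item Each point $x$ has its own time $n$ with $\E\log Lf^n_\omega(x)<0$. This takes one telescoping sum (Lemma~\ref{lem:time}).
\item Finitely many of these times give a recurrence for the numbers $|P^n\varphi|_\alpha$. It yields a Lasota--Yorke inequality (Proposition~\ref{prop:LY}), and then an explicit $R$ of finite rank.
\item Items (a)--(c) are deduced from that inequality. In particular, it keeps the extremal level sets of an eigenfunction a fixed distance apart, which forces an eigenvalue of modulus one to be a root of unity. No minimal set or ergodic measure has to be identified.
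\end{enumerate}

Several of the devices are borrowed. Times that depend on the point appear in criteria for uniform expansion~\cite{AAS03,Cao03} and in state-dependent drift conditions~\cite{MT94}. The recurrence in step~(2) is a multiplicative form of the one used for subadditive sequences in~\cite[Lem.~3.4]{BM26}. Passing from logarithms to small powers goes back at least to~\cite{LP82}, and we treat close and distant pairs separately as in~\cite[\S3.3]{BM24}. That a Lasota--Yorke inequality implies quasi-compactness is classical~\cite{DF37,ITM50,HH01}, and finite-rank approximation is a standard way to see it. Averaging, the maximum principle and powers of eigenfunctions are familiar tools for positive operators; see~\cite{Jam64,Nor72,Her94}. The contribution here is the one-point argument of step~(1), the use of its times directly on H\"older seminorms, and the direct deduction of (a)--(c).

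\subsection{Local contraction}
Step~(1) does not use~\eqref{eq:moment}. It also gives a second result of the same monograph.

\begin{mainprop}[{Barrientos--Malicet~\cite[Thm.~A]{BM24}}]\label{prop:local}
For a mostly contracting random map $f$ of a compact metric space $X$, there is $q<1$ with the following property. Given $x\in X$, almost every $\omega$ admits a neighborhood $B$ of $x$ and $C>0$ such that $\diam f^n_\omega(B)\le Cq^n$ for all $n\ge1$.
\end{mainprop}

The original proof combines a non-smooth Pesin theorem with a zero-one law for random open sets from~\cite{Mal17}. We use the law of large numbers for martingales instead. This part plays no role in the proof of Theorem~\ref{thm:main}.

\subsection*{Organization of the paper}
Steps (1), (2) and (3) occupy \S\ref{s:time}, \S\ref{s:qc} and \S\ref{s:spectrum}. Proposition~\ref{prop:local} is proved in \S\ref{s:local}. Appendix~\ref{s:app} states two classical limit results. From now on $f$ is mostly contracting.

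\section{A contraction time for each point}\label{s:time}

\subsection{Local Lipschitz constants and subadditivity}
We first check the basic properties of the functions
\[
\ell_n(x)\eqdef\E\log Lf^n_\omega(x),\qquad n\ge1,
\]
as in~\cite[\S\S3.1--3.2]{BM24}. The supremum defining $L_\rho f^n_\omega(x)$ can be taken over a countable dense subset of $X$, so the integrand is measurable in $(\omega,x)$.

\begin{lem}\label{lem:sub}
Each $\ell_n:X\to[-\infty,\infty)$ is bounded above and upper semicontinuous, and
\begin{equation}\label{eq:sub}
\ell_{k+m}\le\ell_k+P^k\ell_m\qquad\text{for all }k,m\ge1.
\end{equation}
\end{lem}

\begin{proof}
Since $Lg\le L_\rho g(x)$ on $B(x,\rho)$, the function $Lg$ is upper semicontinuous. Moreover, $\log Lf^n_\omega\le\sum_{j<n}\log^+\Lip(f_{\omega_j})$, and this sum is integrable. Hence $\ell_n$ is bounded above, and it is upper semicontinuous by Fatou's lemma.

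Given $\rho>0$, we have $L_{\rho'}(g\circ h)(x)\le L_\rho g(h(x))\,L_{\rho'}h(x)$ for small $\rho'$. Thus $L(g\circ h)(x)\le Lg(h(x))\,Lh(x)$. Apply this to the independent maps $g=f^m_{\sigma^k\omega}$ and $h=f^k_\omega$, take logarithms and integrate.
\end{proof}

\subsection{The telescoping sum}
For $x\in X$, define probability measures $\mu_{x,n}$ by
\[
\int\varphi\,d\mu_{x,n}=\frac1n\sum_{k=1}^nP^k\varphi(x),
\]
and let $\mu_x$ be one of their weak$^*$ accumulation points. It is stationary, because $|\int(P\varphi-\varphi)\,d\mu_{x,n}|\le2\|\varphi\|_\infty/n$ for $\varphi\in C(X)$. The next lemma is the only place where the Lyapunov exponents are used.

\begin{lem}\label{lem:time}
For every $x\in X$ there is $n\ge1$ such that $\ell_n(x)<0$.
\end{lem}

\begin{proof}
Suppose that $\ell_k(x)\ge0$ for all $k\ge1$. These numbers are then finite, and~\eqref{eq:sub} gives, for all $m,n\ge1$,
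\[
\sum_{k=1}^nP^k\ell_m(x)\ge\sum_{k=1}^n\big(\ell_{k+m}(x)-\ell_k(x)\big)
=\sum_{k=1}^m\big(\ell_{k+n}(x)-\ell_k(x)\big)\ge-\sum_{k=1}^m\ell_k(x).
\]
Divide by $n$ and let $n\to\infty$ along the subsequence defining $\mu_x$. By upper semicontinuity (Lemma~\ref{lem:portmanteau}), $\int\ell_m\,d\mu_x\ge0$. This holds for every $m$, so $\lambda(\mu_x)\ge0$, a contradiction.
\end{proof}

\section{Lasota--Yorke inequality and quasi-compactness}\label{s:qc}

In this section and the next we assume~\eqref{eq:moment}. Decreasing $\beta$, we may take $\beta\le1$.

\subsection{A recurrence for H\"older seminorms}
All of Theorem~\ref{thm:main} will follow from the next estimate.

\begin{prop}\label{prop:LY}
There are $\alpha_0\in(0,\beta]$ and $r>0$ such that each $0<\alpha\le\alpha_0$ admits constants $C>0$ and $\theta\in(0,1)$ with
\begin{equation}\label{eq:LY}
|P^n\varphi|_\alpha\le\max\big\{C\theta^n|\varphi|_\alpha,\ 2r^{-\alpha}\|\varphi\|_\infty\big\}
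\qquad\text{for all }\varphi\in C^\alpha(X),\ n\ge0.
\end{equation}
\end{prop}

\begin{proof}
Take $x\in X$ and $n$ with $\ell_n(x)<0$. The function $(t^s-1)/s$ is non-decreasing in $t\ge0$ and in $s>0$, and tends to $\log t$ as $s\downarrow0$. Therefore
\[
\frac{\big(L_\varepsilon f^n_\omega(x)\big)^\varepsilon-1}{\varepsilon}\ \downarrow\ \log Lf^n_\omega(x)\qquad\text{as }\varepsilon\downarrow0.
\]
For $\varepsilon\le\beta$ the left side is at most $\beta^{-1}\prod_{j<n}\Lip(f_{\omega_j})^\beta$, which is integrable. By monotone convergence, $\E\big[(L_\varepsilon f^n_\omega(x))^\varepsilon\big]<1$ for some $\varepsilon\in(0,\beta]$.

Cover $X$ by finitely many of the resulting balls $B_i=B(x_i,\varepsilon_i)$, and call their times $n_i$. Set $\alpha_0=\min\varepsilon_i$ and $N=\max n_i$. Choose $r>0$ such that any two points at distance less than $r$ lie in a common $B_i$. Given $0<\alpha\le\alpha_0$, Jensen's inequality provides $\theta\in(0,1)$ with
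\[
\E\big[\Lip(f^{n_i}_\omega|_{B_i})^\alpha\big]\le\theta^N\qquad\text{for all }i.
\]

Fix $\varphi\in C^\alpha(X)$ and write $u_n=|P^n\varphi|_\alpha$ and $b=2r^{-\alpha}\|\varphi\|_\infty$. We have $u_{n+1}\le Mu_n$, where $M=\max\{1,\E\Lip(f_\omega)^\alpha\}<\infty$. So~\eqref{eq:LY} holds for $n<N$ with $C=(M/\theta)^N$.

Now let $n\ge N$ and $x,y\in X$. If $d(x,y)\ge r$, then $|P^n\varphi(x)-P^n\varphi(y)|\le b\,d(x,y)^\alpha$. Otherwise $x$ and $y$ lie in some $B_i$, and $P^n=P^{n_i}P^{n-n_i}$ gives
\[
|P^n\varphi(x)-P^n\varphi(y)|\le u_{n-n_i}\,\E\big[d(f^{n_i}_\omega(x),f^{n_i}_\omega(y))^\alpha\big]\le\theta^Nu_{n-n_i}\,d(x,y)^\alpha.
\]
Consequently,
\[
u_n\le\max\big\{\theta^Nu_{n-1},\dots,\theta^Nu_{n-N},\ b\big\}.
\]
Since $\theta^N\theta^{n-j}\le\theta^n$ for $1\le j\le N$, induction yields $u_n\le\max\{C\theta^nu_0,b\}$.
\end{proof}

We fix $0<\alpha\le\alpha_0$ until the end of \S\ref{s:spectrum}.

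\subsection{Proof of Theorem~\ref{thm:main}: quasi-compactness}
By~\eqref{eq:LY}, $P$ is bounded on $C^\alpha(X)$. Choose $\delta>0$ with $(1+2r^{-\alpha})\delta^\alpha\le1/2$, and cover $X$ by finitely many balls $B(z_j,\delta)$. Define
\[
S\varphi\eqdef\frac{\sum_j\varphi(z_j)\,w_j}{\sum_jw_j},\qquad w_j(x)=\max\{\delta-d(x,z_j),0\}.
\]
The $w_j$ are Lipschitz and their sum is bounded away from zero. Thus $S$ is a bounded operator of finite rank on $C^\alpha(X)$. Since $S\varphi(x)$ is an average of values of $\varphi$ on $B(x,\delta)$, we have $\|\varphi-S\varphi\|_\infty\le\delta^\alpha\|\varphi\|_\alpha$. Applying~\eqref{eq:LY} to $\varphi-S\varphi$, we obtain
\[
\|P^n-P^nS\|_{\rm op}\le(1+2r^{-\alpha})\delta^\alpha+C\theta^n\|I-S\|_{\rm op}.
\]
The right side is less than $1$ for large $n$, and $R=P^nS$ has finite rank. \qed

\begin{rem}
The operator $R$ preserves real functions, so $P$ is also quasi-compact on the real H\"older space.
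\end{rem}

\section{Eigenvalues of modulus one}\label{s:spectrum}

\subsection{Preliminary lemmas}
The first lemma produces eigenfunctions. The second obtains closed sets from them.

\begin{lem}\label{lem:average}
Let $Q=\zeta^{-1}P^k$ with $|\zeta|=1$ and $k\ge1$, and let $\psi\in C^\alpha(X)$. A subsequence of $\psi_n=\frac1n\sum_{j<n}Q^j\psi$ converges uniformly to some $\varphi\in C^\alpha(X)$ with $Q\varphi=\varphi$.
\end{lem}

\begin{proof}
By~\eqref{eq:LY}, the sequence $(\psi_n)$ is bounded in $C^\alpha(X)$. The Arzel\`a--Ascoli theorem gives a uniform limit point $\varphi$, which obeys the same H\"older bound. Finally, $\|Q\psi_n-\psi_n\|_\infty\le2\|\psi\|_\infty/n$.
\end{proof}

\begin{lem}\label{lem:level}
Let $\varphi\in C(X)$ satisfy $P\varphi=\zeta\varphi$ with $|\zeta|=\|\varphi\|_\infty=1$, and let $|c|=1$. Then $f_\omega(\{\varphi=c\})\subset\{\varphi=\zeta c\}$ almost surely.
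\end{lem}

\begin{proof}
If $\varphi(x)=c$, the random variable $\varphi(f_\omega(x))$ takes values in the closed unit disc, and its mean $\zeta c$ lies on the unit circle. It therefore equals $\zeta c$ almost surely. Apply this to a countable dense subset of $\{\varphi=c\}$ and use the continuity of $\varphi\circ f_\omega$.
\end{proof}

We also note that a Lipschitz function can take prescribed constant values $c_j$ on finitely many disjoint non-empty closed sets $F_j$. Indeed, $\sum_jc_j\max\{1-d(\cdot,F_j)/\eta,0\}$ does so for small $\eta>0$.

\subsection{Proof of Theorem~\ref{thm:main}: the three equivalences}\mbox{}

\smallskip
\noindent$\bullet$ \emph{Proof of (a).}
If $(P-I)^2\varphi=0$, then $P^n\varphi=\varphi+n(P-I)\varphi$. This sequence is uniformly bounded, so $P\varphi=\varphi$. Hence the eigenvalue $1$ is simple, algebraically or geometrically, exactly when all fixed functions are constant.

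Suppose that $\mu$ is the only stationary measure and that $P\varphi=\varphi$. Then $\varphi(x)=\int\varphi\,d\mu_x=\int\varphi\,d\mu$ for all $x$, so $\varphi$ is constant.

Conversely, suppose that fixed functions are constant, and let $\psi\in C^\alpha(X)$. By Lemma~\ref{lem:average} with $Q=P$, a subsequence of $(\psi_n)$ converges uniformly to a constant $c$. Every stationary $\mu$ satisfies $\int\psi\,d\mu=\int\psi_n\,d\mu$, and so $\int\psi\,d\mu=c$. As $C^\alpha(X)$ is dense in $C(X)$, all stationary measures coincide.

\smallskip
\noindent$\bullet$ \emph{Proof of (b).}
Let $(F_j)_{j\in\mathbb Z/p\mathbb Z}$ be a cycle and $\zeta$ a primitive $p$-th root of unity. Take a Lipschitz function $\psi$ equal to $\zeta^j$ on $F_j$. Then $\zeta^{-n}P^n\psi=1$ on $F_0$ for all $n$. Lemma~\ref{lem:average} with $Q=\zeta^{-1}P$ gives $\varphi\in C^\alpha(X)$ with $P\varphi=\zeta\varphi$ and $\varphi=1$ on $F_0$. Thus $\zeta\ne1$ is an eigenvalue.

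Conversely, let $P\varphi=\zeta\varphi$ with $0\ne\varphi\in C^\alpha(X)$, $|\zeta|=1$ and $\zeta\ne1$. Rescale $\varphi$ so that $\|\varphi\|_\infty=1$ and $\varphi$ takes the value $1$. Put $F_j=\{\varphi=\zeta^j\}$ for $j\ge0$. By Lemma~\ref{lem:level}, $f_\omega(F_j)\subset F_{j+1}$ almost surely, so all these closed sets are non-empty. If $\zeta$ has finite order $p$, then $F_0,\dots,F_{p-1}$ is a cycle, as required.

It remains to exclude that $\zeta$ has infinite order. In that case, take $x\in F_i$ and $y\in F_j$ with $i\ne j$. For $k\ge1$, the power $\varphi^k$ belongs to $C^\alpha(X)$ and has uniform norm $1$. Moreover, $P^n(\varphi^k)$ equals $\zeta^{k(i+n)}$ at $x$ and $\zeta^{k(j+n)}$ at $y$. Taking $n$ large in~\eqref{eq:LY}, we get
\[
|\zeta^{k(i-j)}-1|=\big|P^n(\varphi^k)(x)-P^n(\varphi^k)(y)\big|\le2r^{-\alpha}d(x,y)^\alpha .
\]
The powers of $\zeta^{i-j}$ are dense in the unit circle, so the supremum of the left side over $k$ is $2$. Hence $d(x,y)\ge r$. Choosing one point in each $F_j$ gives an infinite $r$-separated set, which contradicts the compactness of $X$.

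\smallskip
\noindent$\bullet$ \emph{Proof of (c).}
Let $f$ be mingled. The sets of a cycle of length $p$ would be disjoint and $f^p$-invariant, so $f$ is aperiodic. By (b), it suffices to show that a fixed function $\varphi$ is constant. Taking real and imaginary parts, we may assume that $\varphi$ is real. If it is not constant, an affine change makes $\max\varphi=1$ and $\min\varphi=-1$. By Lemma~\ref{lem:level}, $\{\varphi=1\}$ and $\{\varphi=-1\}$ are then disjoint non-empty closed $f$-invariant sets, a contradiction.

Conversely, let $Y_0$ and $Y_1$ be disjoint non-empty closed $f^k$-invariant sets. Take a Lipschitz function $\psi$ equal to $0$ on $Y_0$ and to $1$ on $Y_1$. Every $P^{kn}\psi$ has the same values on these sets. Lemma~\ref{lem:average} with $Q=P^k$ therefore gives a non-constant $\varphi\in C^\alpha(X)$ with $P^k\varphi=\varphi$. We can write
\[
\varphi=\sum_{\zeta^k=1}\varphi_\zeta,\qquad\text{where}\quad
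\varphi_\zeta=\frac1k\sum_{j=0}^{k-1}\zeta^{-j}P^j\varphi\quad\text{satisfies}\quad P\varphi_\zeta=\zeta\varphi_\zeta .
\]
Some $\varphi_\zeta$ is not constant, so $P$ has no spectral gap. This completes the proof of Theorem~\ref{thm:main}. \qed

\begin{rem}
Items (a)--(c) are unchanged if eigenfunctions are sought in $C(X)$. Indeed, let $\varphi\in C(X)$ satisfy $P\varphi=\zeta\varphi$ with $|\zeta|=1$. For any $\psi\in C^\alpha(X)$,
\[
|\varphi(x)-\varphi(y)|=|P^n\varphi(x)-P^n\varphi(y)|\le2\|\varphi-\psi\|_\infty+|P^n\psi|_\alpha\,d(x,y)^\alpha.
\]
Letting $n\to\infty$ and then $\psi\to\varphi$ uniformly gives $|\varphi|_\alpha\le2r^{-\alpha}\|\varphi\|_\infty$.
\end{rem}

\section{Local contraction: proof of Proposition~\ref{prop:local}}\label{s:local}

We now drop~\eqref{eq:moment} and use the times of Lemma~\ref{lem:time} one after another along a random orbit.

If $\ell_n(y)<0$, monotone convergence gives $\E\log\max\{L_\rho f^n_\omega(y),\rho\}<0$ for some $\rho>0$. We can thus cover $X$ by finitely many balls $B_i=B(y_i,\rho_i)$, with times $1\le n_i\le N$, so that the integrable random variables
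\[
\xi_i(\omega)\eqdef\log\max\big\{\Lip(f^{n_i}_\omega|_{B_i}),\rho_i\big\}
\]
satisfy $\max_i\E\,\xi_i<-c$ for some $c>0$. Choose $r>0$ such that each ball $B(y,r)$ lies in some $B_i$, and let $i(y)$ be the least such index. It is a Borel function of $y$, since the sets $\{y:B(y,r)\subset B_i\}$ are closed.

Fix $x\in X$. Starting from $\tau_0=0$, define
\[
i_k=i\big(f^{\tau_k}_\omega(x)\big),\qquad\tau_{k+1}=\tau_k+n_{i_k},\qquad Z_{k+1}=\xi_{i_k}(\sigma^{\tau_k}\omega).
\]
Let $\mathscr F_n$ be generated by $\omega_0,\dots,\omega_{n-1}$. The $\tau_k$ are bounded stopping times for this filtration, and we set $\mathscr G_k=\mathscr F_{\tau_k}$. The variables $i_k$ and $Z_k$ are $\mathscr G_k$-measurable, while $\sigma^{\tau_k}\omega$ has law $\PP$ and is independent of $\mathscr G_k$. Hence
\[
\E[Z_{k+1}\mid\mathscr G_k]\le\max_i\E\,\xi_i<-c,\qquad
\PP\big(|Z_{k+1}|>t\mid\mathscr G_k\big)\le\PP\big(\max_i|\xi_i|>t\big).
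\]
By Theorem~\ref{thm:LLN}, for almost every $\omega$ there is $A\ge1$ with $e^{Z_1+\dots+Z_k}\le Ae^{-ck}$ for all $k\ge0$.

Set $B=B(x,r/A)$. We claim that
\[
\Lip(f^{\tau_k}_\omega|_B)\le e^{Z_1+\dots+Z_k}\qquad\text{for all }k\ge0.
\]
This is clear for $k=0$. If it holds for $k$, then $f^{\tau_k}_\omega(B)\subset B(f^{\tau_k}_\omega(x),r)\subset B_{i_k}$. On $B_{i_k}$, the composition of the next $n_{i_k}$ maps has Lipschitz constant at most $e^{Z_{k+1}}$. The claim follows by induction.

Finally, $\log^+\Lip(f_{\omega_j})=o(j)$ almost surely, by the Borel--Cantelli lemma. If $\tau_k\le n<\tau_{k+1}$, then $n-\tau_k<N$ and $k>n/N-1$. Therefore
\[
\Lip(f^n_\omega|_B)\le Ae^{-ck}\prod_{j=\tau_k}^{n-1}\Lip(f_{\omega_j})\le e^{-cn/N+o(n)}.
\]
The proposition follows with $q=e^{-c/(2N)}$, which depends on neither $x$ nor $\omega$. \qed

\appendix
\section{Two classical limit results}\label{s:app}

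The first is a form of the portmanteau theorem. It follows by writing $g$ as a decreasing limit of continuous functions.

\begin{lem}\label{lem:portmanteau}
Let $\mu_n\to\mu$ weakly$^*$ be probability measures on a compact metric space, and let $g$ be upper semicontinuous with values in $[-\infty,\infty)$. Then $\limsup_n\int g\,d\mu_n\le\int g\,d\mu$.
\end{lem}

The second is the law of large numbers for martingales. It is used only in \S\ref{s:local}.

\begin{thm}[{\cite[Thm.~A.6]{BQ16}}]\label{thm:LLN}
Let $(Z_k)_{k\ge1}$ be real random variables adapted to a filtration $(\mathscr G_k)_{k\ge0}$. Suppose that some integrable $\xi\ge0$ satisfies $\PP(|Z_k|>t\mid\mathscr G_{k-1})\le\PP(\xi>t)$ almost surely, for all $t\ge0$ and $k\ge1$. Then
\[
\frac1n\sum_{k=1}^n\big(Z_k-\E[Z_k\mid\mathscr G_{k-1}]\big)\longrightarrow0\quad\text{almost surely.}
\]
\end{thm}

\end{document}
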